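\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{corollary}{Corollary}

\def\ti{\mathrm{i}}
\def\Li{\operatorname{Li}}
\def\Re{\operatorname{Re}}

\title{A short proof of the gamma product formula for $(z;q)_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Arabi Ardehali and Rosengren recently wrote the $q$-Pochhammer symbol $(z;q)_\infty$ as an infinite product of gamma functions. We show that the third logarithmic derivative of their formula amounts to summing one absolutely convergent series by rows and by columns. This gives a short proof that uses neither Fourier analysis nor integral representations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $q$-Pochhammer symbol
$$(z;q)_\infty=\prod_{m=0}^\infty(1-zq^m),\qquad |q|<1,$$
is the building block of the $q$-gamma function. If $z=e^{-y}$ and $q=e^{-\beta}$, its zeros in the variable $y$ form the half-lattice $\beta\mathbb Z_{\leq 0}+2\pi\ti\mathbb Z$. The product above lists these zeros one column at a time. Each row, on the other hand, is the zero set of a function $1/\Gamma((y+2\pi\ti n)/\beta)$.

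The corresponding product over the rows was found by Arabi Ardehali and Rosengren \cite{AR}. They proved that, for $\Re\beta>0$ and $y\notin 2\pi\ti\mathbb Z$,
\begin{multline}\label{main}
(e^{-y};e^{-\beta})_\infty
=\exp\left(\frac{\beta(1-\coth(y/2))}{24}-\frac{\Li_2(e^{-y})}\beta\right)(1-e^{-y})^{1/2}\\
\times\prod_{n\in\mathbb Z}\frac{\sqrt{2\pi}}{\Gamma(x_n)}\,x_n^{x_n-\frac12}\exp\left(\frac1{12x_n}-x_n\right),
\qquad x_n=\frac{y+2\pi\ti n}\beta,
\end{multline}
where $\Li_k(z)=\sum_{j\geq1}z^j/j^k$. This identity contains the modular transformation of Dedekind's eta function and leads to uniform asymptotic expansions as $q\to1$, see \cite[\S4]{AR}. Our purpose is to give a simpler proof of it, in the same range of parameters.

When $\Re y>0$, all multivalued functions in \eqref{main} take their principal values. For other $y$, they are continued from the right half-plane along a common path in $\mathbb C\setminus2\pi\ti\mathbb Z$, and any such path may be used. In particular, one may cut the plane along $2\pi\ti\mathbb Z+\beta\mathbb R_{\leq0}$, as in \cite[\S4]{AR}.

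The $n$-th factor of the product in \eqref{main} is $e^{-f(x_n)}$, where
\begin{equation}\label{f}
f(x)=\log\Gamma(x)-\left(x-\frac12\right)\log x+x-\frac12\log(2\pi)-\frac1{12x}
\end{equation}
is analytic for $x\notin\mathbb R_{\leq0}$ and real for $x>0$. The product converges because of Stirling's formula \cite[\S1.18]{bateman}, which says that for any $\delta>0$ and $\phi<\pi$ there is a constant $C$ with
\begin{equation}\label{stirling}
|f(x)|\leq C|x|^{-3},\qquad |x|\geq\delta,\quad|\arg x|\leq\phi.
\end{equation}

We know of two earlier proofs of \eqref{main}, and each starts from an exact representation of $f$. The first \cite[\S2]{AR} combines Binet's integral with Poisson summation for real $\beta$, and then continues analytically in $\beta$ and $y$. The second \cite[\S3]{AR} inserts Artin's series and interchanges the summations. The inner sum is then converted to an integral and evaluated by an explicit dilogarithmic primitive, after which the outer sum partly telescopes.

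The proof in \S\ref{sec:proof} also interchanges two summations, but it first differentiates three times in $y$. All summands then become rational, and the identity reduces to the fact that
\begin{equation}\label{lattice}
\sum_{m\geq0,\ n\in\mathbb Z}\frac1{(y+m\beta+2\pi\ti n)^3}
\end{equation}
may be summed in either order. No constants of integration have to be computed, since the logarithms of both sides of \eqref{main} vanish at $y=+\infty$. Apart from \eqref{stirling}, we only need the partial fraction expansions of $(\log\Gamma)'''$ and of the hyperbolic cotangent, which are recalled in Appendix~\ref{app}. In \S\ref{sec:applications} we recover the other forms of \eqref{main} given in \cite{AR}.

The ideas behind this argument are classical. Summing a lattice series line by line with the cotangent expansion goes back to Eisenstein, see \cite{weil}. Barnes \cite{barnes1,barnes2} studied the double gamma function, whose third logarithmic derivative is a series like \eqref{lattice} over a quarter-lattice. He wrote that function as a product of gamma functions, and $(z;q)_\infty$ in terms of two double gamma functions; see \cite[\S1]{AK} for a summary and \cite{QHS,shintani} for related work. Barnes's convergence factors come from Taylor polynomials, and they leave a quadratic exponent whose coefficients are transcendental functions of the period. Our observation is that, with the Stirling factors chosen in \cite{AR}, the quadratic polynomial lost in the differentiation is visibly zero. Other exact formulas for $(z;q)_\infty$, with integral remainders, can be found in \cite{AM,zhang}. None of these works is needed for our proof.

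\section{Proof of the main identity}\label{sec:proof}

Fix $\beta$ with $\Re\beta>0$ and write $L_k(y)=\Li_k(e^{-y})$, so that
$$L_k'=-L_{k-1},\qquad L_1(y)=-\log(1-e^{-y}),\qquad L_0(y)=\frac{\coth(y/2)-1}2.$$
Suppose first that $\Re y>0$. Then \eqref{main} follows by exponentiating
\begin{equation}\label{log}
\sum_{n\in\mathbb Z}f\left(\frac{y+2\pi\ti n}\beta\right)
=\sum_{m=0}^\infty L_1(y+m\beta)-\frac{L_2(y)}\beta-\frac{L_1(y)}2-\frac{\beta L_0(y)}{12},
\end{equation}
which we now prove.

Let $\Re y\geq\delta>0$. Since $|\arg x_n|\leq\pi/2+|\arg\beta|<\pi$, the terms on the left of \eqref{log} are $\mathcal O(|y+2\pi\ti n|^{-3})$ by \eqref{stirling}. On the right, $L_k(y)=\mathcal O(e^{-\Re y})$. Hence both series converge locally uniformly and may be differentiated termwise, and by dominated convergence both sides tend to $0$ as $y\to+\infty$. It is therefore enough to show that the two sides have the same third derivative. Indeed, their difference is then a polynomial that tends to $0$.

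By \eqref{f} and the expansion \eqref{polygamma} of $(\log\Gamma)'''$,
$$\frac{d^3}{dy^3}\,f\left(\frac y\beta\right)
=-\sum_{m=0}^\infty\frac2{(y+m\beta)^3}+\frac1{\beta y^2}+\frac1{y^3}+\frac\beta{2y^4}.$$
We replace $y$ by $y+2\pi\ti n$ and sum over $n\in\mathbb Z$. The resulting double series \eqref{lattice} converges absolutely, because $\beta$ and $2\pi\ti$ span a lattice, so we may sum over $n$ first. By the cotangent expansion \eqref{parfrac}, this summation turns each power $y^{-k-1}$ into $L_{-k}(y)/k!$. The third derivative of the left-hand side of \eqref{log} is thus
$$-\sum_{m=0}^\infty L_{-2}(y+m\beta)+\frac{L_{-1}(y)}\beta+\frac{L_{-2}(y)}2+\frac{\beta L_{-3}(y)}{12}.$$
As $L_k'''=-L_{k-3}$, this is also the third derivative of the right-hand side. This proves \eqref{log}.

The remaining values of $y$ follow from the identity theorem. For $y$ in a fixed disc and $|n|$ large, the points $x_n$ stay in a region where \eqref{stirling} applies, so the tail of the product in \eqref{main} converges absolutely and is analytic in that disc. The finitely many other factors continue along any path avoiding $2\pi\ti\mathbb Z$, and the left-hand side is entire. Hence \eqref{main} holds for all $y\notin2\pi\ti\mathbb Z$. \qed

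\section{Applications}\label{sec:applications}

The asymptotic results of \cite{AR} rest on variants of \eqref{main} with other convergence factors. For completeness we include their derivation, following \cite[\S4]{AR}. Let $B_k$ be the Bernoulli numbers, with $B_1=-1/2$, and let
$$f_N(x)=f(x)+\frac1{12x}-\sum_{k=1}^N\frac{B_{2k}}{2k(2k-1)x^{2k-1}},\qquad N\geq0,$$
so that $f_1=f$. For $k\geq2$, the expansion \eqref{parfrac} gives
$$\sum_{n\in\mathbb Z}\frac{B_{2k}}{2k(2k-1)x_n^{2k-1}}=\frac{B_{2k}\beta^{2k-1}}{(2k)!}\,L_{2-2k}(y).$$
Moving these sums from the product in \eqref{main} to the prefactor, we obtain \cite[Cor.~1]{AR}.

\begin{corollary}
Let $N\geq1$. With the same parameters and branches as in \eqref{main},
$$(e^{-y};e^{-\beta})_\infty
=\exp\left(\sum_{k=0}^{2N}\frac{B_k(-\beta)^{k-1}}{k!}\,L_{2-k}(y)\right)\prod_{n\in\mathbb Z}e^{-f_N(x_n)}.$$
\end{corollary}

For $N=0$ we use \eqref{coth} in place of \eqref{parfrac}. The result is the version announced in \cite{ABF},
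$$(e^{-y};e^{-\beta})_\infty
=\exp\left(\frac\beta{24}-\frac{L_2(y)}\beta-\frac{L_1(y)}2\right)\lim_{M\to\infty}\prod_{n=-M}^Me^{-f_0(x_n)}.$$

\appendix

\section{Partial fractions}\label{app}

The two expansions used in \S\ref{sec:proof} come from the classical products
$$\frac1{\Gamma(x)}=xe^{\gamma x}\prod_{m=1}^\infty\left(1+\frac xm\right)e^{-x/m},\qquad
2\sinh\frac y2=y\prod_{n=1}^\infty\left(1+\frac{y^2}{4\pi^2n^2}\right),$$
where $\gamma$ is Euler's constant, see \cite[Ch.~I]{bateman}. The third logarithmic derivative of the first product gives
\begin{equation}\label{polygamma}
(\log\Gamma)'''(x)=-\sum_{m=0}^\infty\frac2{(x+m)^3},\qquad x\notin\mathbb Z_{\leq0}.
\end{equation}
The logarithmic derivative of the second is
\begin{equation}\label{coth}
\frac12+L_0(y)=\lim_{M\to\infty}\sum_{n=-M}^M\frac1{y+2\pi\ti n},
\end{equation}
with locally uniform convergence for $y\notin2\pi\ti\mathbb Z$. After $k$ further differentiations, this becomes
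\begin{equation}\label{parfrac}
\sum_{n\in\mathbb Z}\frac1{(y+2\pi\ti n)^{k+1}}=\frac{L_{-k}(y)}{k!},\qquad k\geq1.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AK} S.~Alexanian and A.~Kuznetsov, \emph{On the Barnes double gamma function}, Integral Transforms Spec.\ Funct.\ \textbf{34} (2023); arXiv:2208.13876.

\bibitem{AM} M.~Aljanabi and K.~Mondal, \emph{Quantum modularity and resurgence of the $q$-Pochhammer symbol}, arXiv:2611.36965 (2026).

\bibitem{ABF} A.~Arabi Ardehali, M.~Boisvert and S.~H.~Fadda, \emph{Cardy limit of the 3d superconformal index}, arXiv:2509.18285 (2025).

\bibitem{AR} A.~Arabi Ardehali and H.~Rosengren, \emph{A new product formula for $(z;q)_\infty$, with applications to asymptotics}, arXiv:2602.11329 (2026).

\bibitem{barnes1} E.~W.~Barnes, \emph{The genesis of the double gamma functions}, Proc.\ London Math.\ Soc.\ \textbf{31} (1899), 358--381.

\bibitem{barnes2} E.~W.~Barnes, \emph{The theory of the double gamma function}, Philos.\ Trans.\ Roy.\ Soc.\ London Ser.~A \textbf{196} (1901), 265--388.

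\bibitem{bateman} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger and F.~G.~Tricomi, \emph{Higher Transcendental Functions}, Vol.~I, McGraw--Hill, 1953.

\bibitem{QHS} J.~R.~Quine, S.~H.~Heydari and R.~Y.~Song, \emph{Zeta regularized products}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{338} (1993), 213--231.

\bibitem{shintani} T.~Shintani, \emph{A proof of the classical Kronecker limit formula}, Tokyo J.\ Math.\ \textbf{3} (1980), 191--199.

\bibitem{weil} A.~Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{zhang} C.~Zhang, \emph{A modular type formula for Euler infinite product $(1-x)(1-xq)(1-xq^2)(1-xq^3)\cdots$}, arXiv:0905.1343 (2009).

\end{thebibliography}

\end{document}
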